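\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\df}{def}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cnn}{\mathbb{C}^{n\times n}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}

\title{Unavoidable Ill-Conditioning of Tridiagonal\\ and Other Condensed Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reduction of a general matrix to tridiagonal form is shown to be inherently
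unstable. For $n\times n$ matrices, the condition number of the similarity
transformation can be bounded in terms of $n$ alone if and only if $n\le 4$.
More generally, no form with fewer than $n(n+1)/2$ nonzero entries can be
reached with a bounded condition number, so the Schur form is as sparse as
possible. If a backward error $\delta$ is allowed, the worst-case condition
number for the tridiagonal form lies between $c_n\delta^{-(1-300/n)}$ and
$C_n\delta^{-(1-1/n)}$. For large $n$ it is thus hardly better than that of the
diagonal form. For the best form with $N$ parameters the exponent is
$1-\Theta(N/n^2)$. The lower bounds extend to tridiagonal pencils, and to the
nonhermitian Lanczos iteration with any starting vectors, poles and look-ahead
strategy.
\end{abstract}

\noindent\textit{Keywords:} Tridiagonal Form, Condition Number, Biorthogonal,
Near-Breakdown, LR-Factorization, Matrix Pencil

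\section{Introduction}

Reducing a nonhermitian matrix to tridiagonal form, as proposed by Lanczos
\cite{La50}, compresses $n^2$ entries to $3n-2$ and makes all later work on its
eigenvalues cheap. The price is a similarity transformation that is not
unitary and may be badly conditioned. Accounts of this difficulty are given by
Wilkinson \cite[Chapter 6]{Wi65} and Parlett \cite{Pa92}. This article
addresses the question behind it: does every matrix admit a well-conditioned
reduction to tridiagonal form, so that only the algorithms are at fault, or is
the form itself out of reach?

Many remedies have been proposed. Strachey and Francis \cite{StFr61}, Dax and
Kaniel \cite{DaKa81} and Geist \cite{Ge91} worked with elimination, and Howell
and Diaa \cite{HoDi05} traded bandwidth for smaller multipliers. Look-ahead
variants of the Lanczos iteration \cite{PaTaLi85,FrGuNa93} step over
near-breakdowns, Joubert \cite{Jo92} showed that random starting vectors avoid
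exact breakdown, and a recent variant randomizes the inner product
\cite{GrPiSi25}. None of these comes with a bound on the condition number that
holds for all matrices. To our knowledge it has remained open whether such a
bound can exist.

The closest earlier results concern two extreme cases. A \emph{unitary}
reduction to tridiagonal form always exists for $n=3$, by Longstaff
\cite{Lo88}, and for $n=4$, by Pati \cite{Pa01}. Dimension counts, due to
Sturmfels (see \cite{Lo88}) and to Fong and Wu \cite{FoWu96}, show that it
fails for $n\ge5$. This excludes condition number one, but not a bound such as
$2$ or $2^n$. For the \emph{diagonal} form, Davies \cite{Da07} asked how small
the condition number can be made by a perturbation of norm $\delta$. Banks,
Kulkarni, Mukherjee and Srivastava \cite{BaKuMuSr21} proved that
$O(n^{3/2}/\delta)$ is always possible, and a Jordan block requires order
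$\delta^{-(1-1/n)}$. A Jordan block, however, is already tridiagonal. Recent
eigensolvers with proven precision bounds \cite{BaGaKuSr23,Co26} compute the
diagonal or the Schur form and do not address the question.

Our starting point is the framework of Van Buggenhout, Van Barel and Vandebril
\cite{VBVBVa18}. They split a biorthogonal reduction into two one-sided
problems, one for a right and one for a left rational Krylov subspace. The two
are joined by an LR-factorization of a Gram matrix, and each triangular factor
leaves the structure on one side intact. They use this to construct tridiagonal
pencils. We use the same splitting to obstruct stable reductions: each side has
few degrees of freedom, and for suitably graded matrices the two sides cannot
be joined at a moderate angle.

The answer to the question is negative from $n=5$ on, and the obstruction is
not specific to tridiagonal matrices. It affects every form with fewer
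parameters than a triangular matrix. We also determine how fast the condition
number must grow as the backward error decreases, up to a constant factor in
the distance of the exponent from one. In Davies' measure of accuracy, a
reduction to tridiagonal form loses about half of the digits in the worst case
when $n$ is large, as diagonalization does.

Section \ref{sec:basics} collects definitions and elementary facts. Section
\ref{sec:schur} shows that no form sparser than the Schur form is stable.
Section \ref{sec:krylov} proves the lower bound on the exponent and applies it
to Lanczos iterations. Section \ref{sec:upper} gives the matching upper bounds
and an overview.

\section{Basics}\label{sec:basics}

Section \ref{sec:forms} defines the quantity to be estimated, and Section
\ref{sec:leftright} recalls the properties of Krylov subspaces that are needed.
Throughout, $\|\cdot\|$ is the spectral norm, $\cond(S)=\|S\|\|S^{-1}\|$, and
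$n\ge2$ is fixed. The positive constants $c$ and $C$ may depend on $n$ and on
the form, but never on $\delta$.

\subsection{Condensed forms}\label{sec:forms}

A \emph{form} is a constructible set $\T\subset\Cnn$ that is invariant under
multiplication by nonzero scalars and under diagonal similarity. Its dimension
is its number of parameters. Any sparsity pattern with $N$ free entries is a
form of dimension $N$. So is the set of all matrices with at most $N$ nonzero
entries, in which the pattern may depend on the matrix. Put
\begin{align*}
\kappa_\T(A,\delta)&=\inf\{\cond(S):\ S^{-1}(A+E)S\in\T
   \text{ for some }\|E\|\le\delta\},\\
\Phi_\T(\delta)&=\sup_{\|A\|\le1}\kappa_\T(A,\delta).
\end{align*}
The infimum runs over all transformations, so a lower bound applies to every
algorithm and every scaling of the basis. The form is \emph{stable} if
$\Phi_\T$ is bounded on $[0,1]$. It has \emph{exponent at least} $\gamma$ if
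$\Phi_\T(\delta)\ge c\delta^{-\gamma}$ for all small $\delta>0$, and
\emph{exponent at most} $\gamma$ if $\Phi_\T(\delta)\le C\delta^{-\gamma}$ for
all small $\delta>0$. A form with exponent at least $\gamma>0$ is not stable,
and then $\Phi_\T(0)=\infty$.

Let $\Gr(k,n)$ be the Grassmannian of $k$-dimensional subspaces of $\C^n$. The
following standard facts are used, see \cite{Ha92}. Closures are Zariski
closures, and hence are also closed in the usual topology.
\begin{itemize}
\item[(F1)] The image of a constructible set under a regular map is
constructible, and taking the closure preserves dimension. If all nonempty
fibres have dimension at least (at most) $d$, then the dimension of the domain
is at least (at most) $d$ plus that of the image.
\item[(F2)] Let $\Gamma\subset\Cnn\times\Gr(k,n)$ be a closed algebraic set,
with fibres $\Gamma(B)=\{\F:(B,\F)\in\Gamma\}$. Then
$\{B:\dim\Gamma(B)>M\}$ is a closed algebraic set for every $M$.
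\item[(F3)] A proper algebraic subset of $\C^d$ meets $\mathbb{R}^d$ in a set
of measure zero.
\end{itemize}

\begin{lemma}[Counting parameters]\label{lem:count}
Let $\T$ be a form of dimension at most $N$, and let $\mathsf{G}$ be an
algebraic group of $n\times n$ matrices containing all invertible diagonal
matrices. Let $f$ be a regular map on $\mathsf{G}\times\T$ with
$f(S\Delta,\Delta^{-1}T\Delta)=f(S,T)$ for all invertible diagonal $\Delta$.
Then the image of $f$ has dimension at most $\dim\mathsf{G}+N-n$.
\end{lemma}
\begin{proof}
The pairs $(S\Delta,\Delta^{-1}T\Delta)$ are distinct for distinct $\Delta$.
Every nonempty fibre thus has dimension at least $n$, and (F1) applies.
\end{proof}

\subsection{Left and right Krylov subspaces}\label{sec:leftright}

The \emph{defect} of a subspace $\F$ is $\df_A(\F)=\dim(\F+A\F)-\dim\F$. It is
the rank of the block of $A$ that maps $\F$ into $\F^\perp$. Taking the adjoint
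of this block gives
\begin{equation}\label{eq:dual}
\df_A(\Ls^\perp)=\df_{A^H}(\Ls).
\end{equation}
A rational Krylov subspace $q(A)^{-1}\spn\{v,Av,\dots,A^{k-1}v\}$ has defect at
most one, whatever the poles. A block Krylov subspace with block size $\beta$
has defect at most $\beta$. If $S^{-1}AS$ has upper and lower bandwidth $\beta$,
then the span of the first $k$ columns of $S$ and the span of the last $n-k$
columns both have defect at most $\beta$.

Let $\K$ and $\Ls$ be $k$-dimensional subspaces with orthonormal bases $\hat V$
and $\hat W$. If the Gram matrix $\hat W^H\hat V$ is nonsingular, the projector
onto $\K$ along $\Ls^\perp$ is $P=\hat V(\hat W^H\hat V)^{-1}\hat W^H$, and
\begin{equation}\label{eq:gram}
\|P\|=1/\sigma_{\min}(\hat W^H\hat V).
\end{equation}
If $\K$ is spanned by the first $k$ columns of $S$ and $\Ls^\perp$ by the
others, then $P=S\diag(I_k,0)S^{-1}$ and hence $\|P\|\le\cond(S)$.

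\section{Forms sparser than the Schur form}\label{sec:schur}

This section shows that a stable form needs at least $n(n+1)/2$ parameters.
Similarity transformations are treated in Section \ref{sec:single} and pencils
in Section \ref{sec:pencil}.

\subsection{Single-matrix representation}\label{sec:single}

Partition all matrices into $s\ge2$ block rows and columns of sizes
$n_1,\dots,n_s$. The transformation will be split into two triangular factors.
A grading of the matrix then removes the lower factor, and the upper factor
alone has too few parameters. Degeneration by a diagonal grading is a familiar
device in invariant theory \cite{MuFoKi94}.

\begin{lemma}[LR-factorization]\label{lem:LR}
For every nonsingular $S$ there is a permutation matrix $\Pi$ such that
$S\Pi=LR$, where $R$ is block upper triangular, $L$ is block lower triangular
with identity diagonal blocks, and $\|L\|\le n2^{n-1}\cond(S)$.
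\end{lemma}
\begin{proof}
Gaussian elimination with partial pivoting on $S^T$ gives $S\Pi=\Lambda R_0$,
with $\Lambda$ lower triangular and $R_0$ unit upper triangular with entries of
modulus at most one. Then $\|R_0\|\le n$ and $\|R_0^{-1}\|\le2^{n-1}$, so
$\cond(\Lambda)\le n2^{n-1}\cond(S)$. Let $\Lambda_0$ be the block diagonal
part of $\Lambda$. Its inverse is the block diagonal part of $\Lambda^{-1}$, so
$\|\Lambda_0^{-1}\|\le\|\Lambda^{-1}\|$. Take $L=\Lambda\Lambda_0^{-1}$ and
$R=\Lambda_0R_0$.
\end{proof}

\begin{theorem}[Lower bound for graded matrices]\label{thm:graded}
Let $\T$ be a form of dimension at most $N$, where
$N<n+\sum_{i<j}n_in_j$. For almost every real $B$ with $\|B\|\le1$ there is an
$\varepsilon>0$ with the following property. For $\tau\ge1$ put
\[
D=\diag(I_{n_1},\tau I_{n_2},\dots,\tau^{s-1}I_{n_s}),\qquad
A_\tau=\tau^{1-s}DBD^{-1}.
\]
Then $\|A_\tau\|\le1$ and
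\[
\kappa_\T\big(A_\tau,\ \varepsilon\tau^{-2(s-1)}\big)\ \ge\
\frac{\varepsilon\,\tau}{n^22^{n-1}}.
\]
In particular, $\T$ has exponent at least $1/(2s-2)$.
\end{theorem}
\begin{proof}
The bound $\|A_\tau\|\le1$ follows from $\cond(D)=\tau^{s-1}$. Let
$\mathcal{Y}$ be the set of all matrices $R\,\Pi^TT\Pi\,R^{-1}$ with $T\in\T$,
$\Pi$ a permutation matrix and $R$ invertible and block upper triangular. These
$R$ make up a group of dimension $n^2-\sum_{i<j}n_in_j$. Lemma \ref{lem:count},
applied to each of the forms $\Pi^T\T\Pi$, gives
\[
\dim\mathcal{Y}\le n^2-\sum_{i<j}n_in_j+N-n<n^2 .
\]
By (F3), almost every real $B$ lies outside the closure of $\mathcal{Y}$. Fix
such a $B$. By continuity there is an $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:open}
\|B'-B\|\le\varepsilon,\quad\|\tilde L-I\|\le\varepsilon
\quad\Longrightarrow\quad \tilde L^{-1}B'\tilde L\notin\mathcal{Y}.
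\end{equation}

Now let $A_\tau+E=STS^{-1}$ with $T\in\T$ and
$\|E\|\le\varepsilon\tau^{-2(s-1)}$. The matrix
\[
B'=\tau^{s-1}D^{-1}(A_\tau+E)D=B+\tau^{s-1}D^{-1}ED
\]
satisfies $\|B'-B\|\le\varepsilon$. Factor $S\Pi=LR$ as in Lemma \ref{lem:LR},
and put $\tilde L=D^{-1}LD$ and $\tilde R=D^{-1}R$. Then
$D^{-1}S\Pi=\tilde L\tilde R$, and therefore
\[
\tilde L^{-1}B'\tilde L=\tilde R\,\Pi^T(\tau^{s-1}T)\Pi\,\tilde R^{-1}
\in\mathcal{Y}.
\]
So \eqref{eq:open} forces $\|\tilde L-I\|>\varepsilon$. On the other hand, the
$d$th block subdiagonal of $\tilde L$ is $\tau^{-d}$ times that of $L$, which
has norm at most $\|L\|$. Hence
\[
\varepsilon<\|\tilde L-I\|\le(s-1)\|L\|/\tau\le n^22^{n-1}\cond(S)/\tau .
\]
For the last assertion take $\tau=(\varepsilon/\delta)^{1/(2s-2)}$.
\end{proof}

\begin{corollary}[Optimality of the Schur form]\label{cor:schur}
A form of dimension $N<n(n+1)/2$ is not stable, and has exponent at least
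$1/(2n-2)$. If $N<n+\lfloor n^2/4\rfloor$, it has exponent at least $1/2$.
\end{corollary}
\begin{proof}
Take $s=n$ blocks of size one, or $s=2$ blocks of sizes $\lfloor n/2\rfloor$
and $\lceil n/2\rceil$.
\end{proof}

The threshold is exact, since the triangular form has dimension $n(n+1)/2$ and
is reached by a unitary matrix.

\begin{theorem}[Stability of the tridiagonal form]\label{thm:tridiag}
The tridiagonal form is stable if and only if $n\le4$. For $n\ge8$ it has
exponent at least $1/2$.
\end{theorem}
\begin{proof}
For $n\le4$ every complex matrix is unitarily similar to a tridiagonal matrix
\cite{Lo88,Pa01}. The form has dimension $3n-2$. This is less than $n(n+1)/2$
for $n\ge5$, and less than $n+\lfloor n^2/4\rfloor$ for $n\ge8$.
\end{proof}

\begin{example}
Draw a real $5\times5$ Gaussian matrix, scale it to obtain $B$ with $\|B\|=1$,
and put $(A_\tau)_{ij}=\tau^{i-j-4}B_{ij}$. Each $A_\tau$ is similar to a
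tridiagonal matrix, for instance to its Jordan form. With probability one,
however, every reduction to tridiagonal form has condition number at least
$c\tau$, where $c$ depends only on $B$. This remains true after any
perturbation of norm at most $c\tau^{-8}$.
\end{example}

\subsection{Pencil representation}\label{sec:pencil}

With rational Krylov subspaces the projected matrix becomes a quotient
$T_1T_2^{-1}$ of two tridiagonal matrices \cite{VBVBVa18}. The extra freedom
does not restore stability.

\begin{corollary}[Tridiagonal pencils]\label{cor:pencil}
The matrices $T_1T_2^{-1}$, with $T_1,T_2$ tridiagonal and $T_2$ nonsingular,
make up a form of dimension at most $5n-4$. It is not stable for $n\ge9$, and
has exponent at least $1/2$ for $n\ge16$.
\end{corollary}
\begin{proof}
The set is constructible by (F1), and is clearly invariant under scaling and
diagonal similarity. The pairs $(T_1,T_2)$ have $6n-4$ parameters, and
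multiplying both on the right by an invertible diagonal matrix does not change
the quotient. Apply (F1) and Corollary \ref{cor:schur}.
\end{proof}

\begin{remark}
The same bounds hold for two-sided reductions of pencils. Suppose that
$X^{-1}(A+E)Y=T_1$ and $X^{-1}(I+E')Y=T_2$ are tridiagonal, with $X,Y$
nonsingular, $\|A\|\le1$ and $\|E\|,\|E'\|\le\delta\le1/2$. Then
$XT_1T_2^{-1}X^{-1}=A+(E-AE')(I+E')^{-1}$ lies within $4\delta$ of $A$. So
every lower bound for this form applies to $\cond(X)$.
\end{remark}

\section{Biorthogonal subspaces}\label{sec:krylov}

The matrices of Section \ref{sec:schur} cannot give an exponent above $1/2$,
because the grading inflates the norm of $B$ by the full factor $\cond(D)$.
Here the grading follows a block Krylov sequence of $B$, so that the norm is
inflated by only a small power of $\cond(D)$. Section \ref{sec:one} studies one
subspace at a time, Section \ref{sec:two} joins two of them, and Section
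\ref{sec:lanczos} draws the consequences.

\subsection{One subspace}\label{sec:one}

Call $\Gamma\subset\Cnn\times\Gr(k,n)$ an \emph{$M$-family} if it is a closed
algebraic set of dimension at most $n^2+M$ that is invariant under
$(B,\F)\mapsto(\alpha XBX^{-1},X\F)$ for all $\alpha\ne0$ and all nonsingular
$X$. Two instances are needed.

\begin{example}\label{ex:defect}
For $\beta\le\min(k,n-k)$, the pairs with $\df_B(\F)\le\beta$ make up a
$\beta n$-family. Indeed, for fixed $\F$ the rank condition has codimension
$(k-\beta)(n-k-\beta)$. The dimension is therefore
$n^2+k(n-k)-(k-\beta)(n-k-\beta)=n^2+\beta(n-\beta)$.
\end{example}

\begin{example}\label{ex:form}
Let $\T$ be a form of dimension at most $N$. Consider all pairs
$(STS^{-1},\F)$ with $T\in\T$, $S$ nonsingular and $\F$ spanned by some $k$
columns of $S$. By Lemma \ref{lem:count}, applied to each choice of columns,
the closure of this set is an $N$-family.
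\end{example}

\begin{lemma}[Choice of the matrix]\label{lem:B}
Let $\Gamma$ be an $M$-family. Then $\dim\Gamma(B)\le M$ for almost every real
diagonal $B$.
\end{lemma}
\begin{proof}
The set of $B\in\Cnn$ with $\dim\Gamma(B)>M$ is closed by (F2), and invariant
under similarity. By (F1) it is not all of $\Cnn$. It cannot contain all
diagonal matrices, since their conjugates are dense. Apply (F3).
\end{proof}

For $U\in\C^{b\times n}$ and a given $B$, let $O_p$ be the $bp\times n$ matrix
with block rows $U,UB,\dots,UB^{p-1}$. The next lemma says that, for generic
$U$, this matrix has nearly full rank on every member of a small family of
subspaces. Statements of this kind occur in coding theory under the name
subspace designs \cite{GuKo16}.

\begin{lemma}[Choice of the block Krylov sequence]\label{lem:U}
Let $B=\diag(\lambda_1,\dots,\lambda_n)$ have distinct eigenvalues, and let
$\mathcal{V}\subset\Gr(k,n)$ be an algebraic set of dimension at most $M$. Let
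$b>j\ge1$ and $p\ge1$ be integers with
\begin{equation}\label{eq:param}
(j+1)\big(k-(b+1)p\big)>M .
\end{equation}
Then, for almost every real $U$, the restriction of $O_p$ to every
$\F\in\mathcal{V}$ has rank at least $(b-j)p$.
\end{lemma}
\begin{proof}
For a matrix polynomial $Z(\lambda)=\sum_{i<p}Z_i\lambda^i$ with $b$ columns,
write $Z\circ U=\sum_{i<p}Z_iUB^i$. If $u_t$ is the $t$th column of $U$, then
the $t$th column of $Z\circ U$ is $Z(\lambda_t)u_t$.

Suppose that the rank on $\F$ is less than $(b-j)p$. The polynomial row vectors
$z$ of degree less than $p$ for which $z\circ U$ vanishes on $\F$ then make up
a space of dimension greater than $jp$. If their span over the field
$\C(\lambda)$ had dimension at most $j$, then some $j$ coordinates would
determine them, and the space would have dimension at most $jp$. So $j+1$ of
them are independent over $\C(\lambda)$. Stacking these gives a
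$(j+1)\times b$ polynomial $Z$ of degree less than $p$ and of full row rank
over $\C(\lambda)$, with
\begin{equation}\label{eq:incidence}
(Z\circ U)\F=0 .
\end{equation}

We count the triples $(Z,\F,U)$ with these properties. Fix $Z$ and $\F$. A
nonzero maximal minor of $Z$ has degree at most $(j+1)(p-1)$, and it vanishes
at $\lambda_t$ to order at least $j+1-\rank Z(\lambda_t)$. Hence the range of
the linear map $U\mapsto Z\circ U$ has codimension at most $(j+1)(p-1)$ in
$\C^{(j+1)\times n}$. Restriction to $\F$ maps $\C^{(j+1)\times n}$ onto a
space of dimension $(j+1)k$. So \eqref{eq:incidence} imposes at least
$(j+1)(k-p)$ independent linear conditions on $U$.

The pairs $(Z,\F)$ range over a set of dimension at most $(j+1)bp+M$. By (F1)
and \eqref{eq:param}, the triples make up a set of dimension at most
\[
(j+1)bp+M+bn-(j+1)(k-p)<bn .
\]
The matrices $U$ that occur in a triple thus lie in a proper algebraic subset
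of $\C^{b\times n}$, and (F3) applies.
\end{proof}

\subsection{Two subspaces}\label{sec:two}

After grading, any two subspaces from small families are both drawn towards the
heavily weighted directions. There is not enough room in these directions to
keep them apart.

\begin{theorem}[Norm of the oblique projector]\label{thm:two}
Let $M\ge n$ and suppose that $\ell=\lfloor n^2/(300M)\rfloor\ge1$. For every
integer $k\in[n/3,2n/3]$ let $\Gamma_k\subset\Cnn\times\Gr(k,n)$ be an
$M$-family. There is a $c>0$ such that for every $\delta\in(0,c]$ there is a
real matrix $A$ with $\|A\|\le1$ and the following property. If
\[
\|E\|\le\delta,\qquad(A+E,\F)\in\Gamma_k,\qquad(A+E,\G)\in\Gamma_{n-k},\qquad
\C^n=\F\oplus\G
\]
for some $k\in[n/3,2n/3]$, then the projector $P$ onto $\F$ along $\G$ satisfies
\[
\|P\|\ \ge\ c\,\delta^{-\ell/(\ell+1)}\ \ge\ c\,\delta^{-(1-300M/n^2)} .
\]
\end{theorem}
\begin{proof}
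\emph{The data.} Put $j=\lfloor6M/n\rfloor$, $b=4j$ and $p=2\ell$. Then
$b+1\le25M/n$, so $(b+1)p\le n/6$. Since $k\ge n/3$ and $j+1>6M/n$, condition
\eqref{eq:param} holds for every $k$ in the range.

By Lemma \ref{lem:B} there is a real diagonal $B$ with distinct eigenvalues and
$\|B\|\le1/2$ such that $\dim\Gamma_k(B)\le M$ for all $k$. By Lemma
\ref{lem:U} there is a real $U$ with $\|U\|\le1$ such that $O_p$ has rank at
least
\[
r=(b-j)p=6j\ell
\]
on every subspace in every $\Gamma_k(B)$. From now on $B$, $U$ and $O_p$ are
fixed. There is an $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:robust}
\|B'-B\|\le\varepsilon,\quad(B',\F')\in\Gamma_k
\quad\Longrightarrow\quad\sigma_r(O_p|_{\F'})\ge\varepsilon ,
\end{equation}
where $\sigma_r$ is the $r$th largest singular value. Otherwise, since
$\Gamma_k$ is closed and $\Gr(k,n)$ is compact, a limit would be a subspace in
$\Gamma_k(B)$ on which $O_p$ has rank less than $r$.

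\emph{The grading.} For $\tau\ge1$ define weights
$\omega_i=\tau^{\min(\ell,\,3\ell-1-i)}$ for $0\le i\le3\ell-1$. Thus
$\omega_i=\tau^\ell$ for $i<p$, $\omega_{3\ell-1}=1$ and
$\omega_i\le\tau\omega_{i+1}$. Let $D$ be the real positive definite matrix
with
\begin{equation}\label{eq:D}
\|Dx\|^2=\|x\|^2+\sum_{i=0}^{3\ell-2}\omega_i^2\|UB^ix\|^2 .
\end{equation}
Then $\|D^{-1}\|\le1$, $\|D\|\le2\tau^\ell$ and $\|Dx\|\ge\tau^\ell\|O_px\|$.
Shifting the index in \eqref{eq:D} gives
\[
\|DBx\|^2\le\|Bx\|^2+\tau^2\|UB^{3\ell-1}x\|^2
+\tau^2\sum_{i=1}^{3\ell-2}\omega_i^2\|UB^ix\|^2\le\tau^2\|Dx\|^2 ,
\]
because each of the first two terms is at most $\tau^2\|x\|^2/4$. So
$A=\tau^{-1}DBD^{-1}$ has norm at most one. For $\delta\le\varepsilon/2$ choose
$\tau\ge1$ such that $2\tau^{\ell+1}\delta=\varepsilon$.

\emph{The two subspaces.} Let $E$, $\F$ and $\G$ be as in the statement. The
matrix
\[
B'=\tau D^{-1}(A+E)D=B+\tau D^{-1}ED
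\]
satisfies $\|B'-B\|\le\varepsilon$. By invariance,
$(B',D^{-1}\F)\in\Gamma_k$ and $(B',D^{-1}\G)\in\Gamma_{n-k}$. So
\eqref{eq:robust} provides $r$-dimensional subspaces $\F_0\subset D^{-1}\F$ and
$\G_0\subset D^{-1}\G$ such that
\begin{equation}\label{eq:large}
\|Dx\|\ge\varepsilon\tau^\ell\|x\|\qquad\text{for all }x\in\F_0\cup\G_0 .
\end{equation}
The sum $\F_0\oplus\G_0$ is direct and has dimension $2r=12j\ell=3b\ell$. This
exceeds the number $b(3\ell-1)$ of rows of $U,UB,\dots,UB^{3\ell-2}$. Hence
there are $x\in\F_0$ and $y\in\G_0$ with $x+y\ne0$ and $UB^i(x+y)=0$ for all
$i\le3\ell-2$.

Put $z=D(x+y)\neq0$. Then $\|z\|=\|x+y\|$ by \eqref{eq:D}, while $Dx=Pz$ and
$Dy=(I-P)z$. With \eqref{eq:large} and $\|P\|\ge1$ we get
\[
\|z\|\le\|x\|+\|y\|\le\frac{\|Pz\|+\|(I-P)z\|}{\varepsilon\tau^\ell}
\le\frac{3\|P\|\,\|z\|}{\varepsilon\tau^\ell}.
\]
Therefore
$\|P\|\ge\varepsilon\tau^\ell/3
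=(\varepsilon/3)(\varepsilon/2\delta)^{\ell/(\ell+1)}$.
The second inequality in the theorem follows from $1/(\ell+1)<300M/n^2$.
\end{proof}

\subsection{Sparse forms and Lanczos iterations}\label{sec:lanczos}

\begin{theorem}[Exponent of a sparse form]\label{thm:sparse}
Every form of dimension at most $N$, where $N\ge n$, has exponent at least
$1-300N/n^2$. The form with upper and lower bandwidth $\beta\ge1$ has exponent
at least $1-300\beta/n$.
\end{theorem}
\begin{proof}
There is nothing to prove if the stated exponent is negative. Otherwise apply
Theorem \ref{thm:two} to the families of Example \ref{ex:form} with $M=N$, or
to those of Example \ref{ex:defect} with $M=\beta n$. If $S^{-1}(A+E)S$ has the
given form, let $\F$ be spanned by the first $\lfloor n/2\rfloor$ columns of
$S$ and $\G$ by the others. Then $\cond(S)\ge\|P\|$.
\end{proof}

For Krylov subspaces more is true: the reduction is ill-conditioned at every
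step in the middle third.

\begin{theorem}[Unavoidable near-breakdown]\label{thm:lanczos}
Let $\beta\ge1$ and $n\ge300\beta$. For every small $\delta>0$ there is a real
$A$ with $\|A\|\le1$ and the following property. Let $\|E\|\le\delta$ and
$n/3\le k\le2n/3$. Let $\hat V$ and $\hat W$ be orthonormal bases of
$k$-dimensional subspaces $\K$ and $\Ls$ with $\df_{A+E}(\K)\le\beta$ and
$\df_{(A+E)^H}(\Ls)\le\beta$. Then
\[
\sigma_{\min}(\hat W^H\hat V)\le C\,\delta^{\,1-300\beta/n}.
\]
\end{theorem}
\begin{proof}
Take $A$ from Theorem \ref{thm:two} for the families of Example
\ref{ex:defect}. We may assume that $\hat W^H\hat V$ is nonsingular. Then
$\F=\K$ and $\G=\Ls^\perp$ are complementary, and both have defect at most
$\beta$ by \eqref{eq:dual}. The bound follows from \eqref{eq:gram}.
\end{proof}

With $\beta=1$ this covers the nonhermitian Lanczos iteration and its rational
version \cite{VBVBVa18}, in exact arithmetic. The starting vectors and both
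sets of poles may be chosen with full knowledge of $A$. A look-ahead strategy
skips the steps at which the Gram matrix is nearly singular, and here it would
have to skip about $n/3$ consecutive steps. Larger $\beta$ covers block Lanczos
iterations.

\section{Upper bounds}\label{sec:upper}

Section \ref{sec:dplr} shows that the exponent $1-\Theta(N/n^2)$ is attained.
Section \ref{sec:summary} collects the results.

\subsection{Diagonal plus low-rank representation}\label{sec:dplr}

The proof below follows the method of Banks et al.\ \cite{BaKuMuSr21}, which
bounds eigenvalue condition numbers by the expected area of a pseudospectrum.
The case $r=1$ is a small refinement of their theorem. The new ingredient is a
low-rank term of order one, which removes the influence of the $r-1$ smallest
singular values of $zI-A$.

\begin{theorem}[Diagonal plus low rank]\label{thm:upper}
For $1\le r<n$, the form consisting of the sums of a diagonal matrix and a
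matrix of rank at most $r$ has exponent at most $1-r/n$. The diagonal form has
exponent at most $1-1/n$.
\end{theorem}
\begin{proof}
Let $\|A\|\le1$ and $0<\delta\le1$. Let $G\in\Cnn$, $X\in\C^{n\times r}$ and
$Y\in\C^{r\times n}$ have independent standard complex Gaussian entries, except
that $X=0$ if $r=1$. Put $A'=A+\delta G+XY$. Choose $\rho$, depending only on
$n$, such that $1+\|G\|+\|XY\|<\rho$ with probability at least $3/4$.

Given $X$, the columns of $\delta G+XY$ can be written as $\Sigma^{1/2}g_i$,
where $\Sigma=\delta^2I+XX^H$ and the $g_i$ are independent standard Gaussian
vectors. In particular $A'$ has distinct eigenvalues almost surely. For
$|z|<\rho$ write $Z=zI-A$, with columns $z_i$, and put
$h=\lambda_{\min}(ZZ^H+\Sigma)$.

\emph{Small singular values.} We claim that for $\eta\le\delta/\sqrt n$,
\begin{equation}\label{eq:smallball}
\mathbb{P}\big(\sigma_{\min}(zI-A')\le\eta\ \big|\ X\big)\le C\eta^2/h .
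\end{equation}
On this event some column of $zI-A'$, say the $i$th, lies within $\sqrt n\eta$
of the span of the others. Condition on the $g_t$ with $t\ne i$, and let $y$ be
a unit vector orthogonal to the other columns. The inner product of $y$ with
the $i$th column is complex Gaussian, with mean $a=y^Hz_i$ and variance
$v^2=y^H\Sigma y\ge\delta^2$. For $t\ne i$ orthogonality gives
$|y^Hz_t|\le v\|g_t\|$. With $\theta=1+\sum_{t\ne i}\|g_t\|^2$ we thus have
$h\le|a|^2+v^2\theta$.

For $|\zeta|\le\delta$ put $\xi=|a-\zeta|^2/v^2$. Then
$h\le v^2(2\xi+2+\theta)$, so the density of the inner product at $\zeta$ is
\[
\frac{e^{-\xi}}{\pi v^2}\le\frac{(2\xi+2+\theta)e^{-\xi}}{\pi h}
\le\frac{3+\theta}{\pi h}.
\]
Integrating over $|\zeta|\le\sqrt n\eta$, averaging over the $g_t$ and summing
over $i$ proves \eqref{eq:smallball}.

\emph{The low-rank term.} Let $\sigma(z)\le\rho+1$ be the $r$th smallest
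singular value of $Z$. Then $ZZ^H\succeq\sigma(z)^2Q$ for an orthogonal
projector $Q$ of rank $n-r+1$. Hence
\[
h\ge c\,\mu\,(\delta^2+\sigma(z)^2),\qquad
\mu=\min\{1,\lambda_{\min}(Q+XX^H)\}.
\]
For $r=1$ we have $\mu=1$. For $r>1$, unitary invariance lets us take
$Q=\diag(I_{n-r+1},0)$. Split $X$ accordingly into row blocks $X_1$ and $X_2$.
For a unit vector $y=(y_1,y_2)$ put $m^2=\|y_1\|^2+\|X^Hy\|^2$. Then
$\|y_2\|\le\|X_2^+\|(1+\|X_1\|)m$, and so
\[
1/\mu\le1+\|X_2^+\|^2(1+\|X_1\|)^2 .
\]
The block $X_2$ has size $(r-1)\times r$ and is independent of $X_1$. The
squared distance of each of its rows to the span of the others has the Gamma
distribution with shape $2$, so $\mathbb{E}\|X_2^+\|_F^2=r-1$. Thus
$\mathbb{E}(1/\mu)\le C$, and \eqref{eq:smallball} gives
\begin{equation}\label{eq:averaged}
\mathbb{P}\big(\sigma_{\min}(zI-A')\le\eta\big)\le
\frac{C\eta^2}{\delta^2+\sigma(z)^2}.
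\end{equation}

\emph{Integration.} If $d(z)$ is the distance from $z$ to the spectrum of $A$,
then $d(z)^n\le|\det Z|\le\sigma(z)^r(\rho+1)^{n-r}$. Since $n/r>1$,
\[
\int_{|z|<\rho}\frac{d^2z}{\delta^2+\sigma(z)^2}\le
n\int_\C\frac{d^2\zeta}{\delta^2+c|\zeta|^{2n/r}}=C\delta^{2r/n-2}.
\]
Let $\kappa_i$ be the norm of the spectral projector of $A'$ for its eigenvalue
$\lambda_i$. Near $\lambda_i$ we have
$\|(zI-A')^{-1}\|=\kappa_i/|z-\lambda_i|+O(1)$. So the set where
$\sigma_{\min}(zI-A')\le\eta$ contains a disc about $\lambda_i$ of radius
$(1-o(1))\kappa_i\eta$ as $\eta\to0$. Fatou's lemma and \eqref{eq:averaged}
now give
\[
\mathbb{E}\sum_{|\lambda_i|<\rho}\kappa_i^2\le C\delta^{2r/n-2}.
\]

By Markov's inequality there is a realization in which this sum is at most
twice the bound and $1+\|G\|+\|XY\|<\rho$. All eigenvalues then lie in the
disc. The eigenvector matrix $S$ with unit columns satisfies
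\[
\cond(S)^2\le\|S\|_F^2\|S^{-1}\|_F^2=n\sum_i\kappa_i^2\le C\delta^{2r/n-2}.
\]
The matrix $S^{-1}(A+\delta G)S$ is diagonal up to the term $S^{-1}XYS$, which
has rank at most $r$ and vanishes for $r=1$. Since $\|\delta G\|\le\rho\delta$,
replacing $\delta$ by $\delta/\rho$ completes the proof.
\end{proof}

\begin{corollary}[Sparsity versus conditioning]\label{cor:law}
Let $n\le N\le n^2$. Every form of dimension at most $N$ has exponent at least
$1-300N/n^2$, and some form of dimension at most $N$ has exponent at most
$1-N/(5n^2)$. The tridiagonal form has exponent at least $1-300/n$ and at most
$1-1/n$.
\end{corollary}
\begin{proof}
The lower bounds are Theorem \ref{thm:sparse}. For $N<3n$ use the diagonal
form. Otherwise use Theorem \ref{thm:upper} with
$r=\lfloor(N/n-1)/2\rfloor$. That form has dimension at most $(2r+1)n\le N$,
and $N/n<2r+3\le5r$. The last upper bound holds because diagonal matrices are
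tridiagonal.
\end{proof}

\subsection{Connection to other factorizations}\label{sec:summary}

Table \ref{tab:summary} places the results between the two classical cases. Its
first row is Schur's theorem, and the lower bound in its last row is the Jordan
block example \cite{Da07,BaKuMuSr21}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Form & Not stable for & Exponent at least & At most\\\hline
triangular & --- & $0$ & $0$\\
diagonal plus rank $r$ & $n>4r+1$ & $1-300(2r+1)/n$ & $1-r/n$\\
bandwidth $\beta$ & $2(n-\beta)(n-\beta-1)>n(n-1)$ & $1-300\beta/n$ & $1-1/n$\\
tridiagonal pencil & $n\ge9$ & $1-1500/n$ & $1-1/n$\\
tridiagonal & $n\ge5$ (exactly) & $1-300/n$ & $1-1/n$\\
diagonal & $n\ge2$ & $1-1/n$ & $1-1/n$
\end{tabular}
\caption{Conditioning of condensed forms. For small $n$, Corollary
\ref{cor:schur} gives better lower bounds than the third column.}
\label{tab:summary}
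\end{table}

Davies \cite{Da07} measures the accuracy of a reduction at unit roundoff $u$ by
$\|E\|+u\cond(S)$. Taking $\delta=u^{1/(1+\gamma)}$ shows that, for a form with
exponent at least $\gamma\ge0$, the best achievable value is at least
$cu^{1/(1+\gamma)}$ for some matrix. For the tridiagonal form this is
$cu^{8/9}$ when $n=5$, and $cu^{2/3}$ when $n\ge8$. For $n\ge300$ the worst
case lies between $cu^{1/(2-300/n)}$ and $Cu^{1/(2-1/n)}$, so both powers of
$u$ tend to $1/2$.

\section{Conclusion}

No well-conditioned reduction to tridiagonal form exists for general matrices
of order five or more. The same holds for every form with fewer parameters than
the Schur form. When a backward error is allowed, all forms with $o(n^2)$
parameters have an exponent tending to one, like the diagonal form. Band
matrices, tridiagonal pencils, look-ahead and the choice of poles do not change
this. These are worst-case statements about the transformation. They do not
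prevent a reduction from working well on typical matrices, or an ill-conditioned
reduction from returning accurate eigenvalues.

\section{Future Research}

The constants in the lower bounds come from a compactness argument. Making
their dependence on $n$ explicit would show at which precision the effect sets
in. The number $300$ has not been optimized, and the exact exponent of the
tridiagonal form is not known for any $n\ge5$. It would also be useful to know
whether every stable sparsity pattern can be reached by a unitary matrix, as
Theorem \ref{thm:tridiag} shows for the tridiagonal pattern.

\end{document}
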